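\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem*{notation}{Notation}
\newcommand{\E}{\mathbb{E}}
\newcommand{\K}{\mathcal{K}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title[The range of mod-Gaussian convergence]{The exact range of uniform mod-Gaussian convergence for a sum over primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $x=T^{1/N}$. Wahl showed that $\sum_{p\le x}p^{-1/2}\sin(t\log p)$, with $t$ uniform on $[T,2T]$, converges in the mod-Gaussian sense if $N/\log\log T\to\infty$. We prove unconditionally that this convergence holds, uniformly over all intervals of length $T$, if and only if $N\log N/\log\log T\to\infty$. Under the Riemann hypothesis we treat complex arguments on $[T,2T]$ in the same range, and we find the asymptotics of the exponential moments for every $x=T^{o(1)}$. For arguments with imaginary part less than $\pi$ in absolute value, no smoothing weight is needed.
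\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the distribution of the sum
\[
P_{1,x}(t)=\sum_{p\le x}\frac{\sin(t\log p)}{\sqrt p},
\]
which approximates $-\Im\log\zeta(1/2+it)$. By Selberg's central limit theorem \cite{S2}, the latter is asymptotically Gaussian on $[T,2T]$ with variance $(\log\log T)/2$. The conjectures of Keating and Snaith \cite{KS} predict more: its characteristic function, divided by the Gaussian one, should converge without any rescaling. Jacod, Kowalski, and Nikeghbali \cite{JKN} named this property mod-Gaussian convergence.

For the sum over primes, put
\[
\Phi_{T,A}(u)=e^{u^2(\log\log x+\gamma)/4}\,\frac1T\int_A^{A+T}e^{iuP_{1,x}(t)}\,dt,
\]
where $\gamma$ is Euler's constant. Let $\Phi$ be the entire function
\[
\Phi(z)=\prod_p\Big(1-\frac1p\Big)^{-z^2/4}J_0\Big(\frac z{\sqrt p}\Big),
\]
where $J_0$ is the Bessel function. Wahl \cite[Theorem 1.1]{W} proved that $\Phi_{T,T}\to\Phi$ locally uniformly on $\mathbb R$ if $x=T^{1/N}\to\infty$ and
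\begin{equation}\label{eq:old}
N/\log\log T\to\infty .
\end{equation}
His proof rests on the mean value theorem for Dirichlet polynomials, so it applies equally to every $A$. The central limit theorem for $P_{1,x}$ holds on every interval of length $T$ as soon as $N\to\infty$, and one might expect the same of mod-Gaussian convergence. We show that this is false, that \eqref{eq:old} can nevertheless be weakened, and that the exact condition is
\begin{equation}\label{eq:new}
N\log N/\log\log T\to\infty .
\end{equation}

\begin{thm}\label{thma}
Let $x=T^{1/N}$, where $N=N(T)>0$ is such that $x\to\infty$ as $T\to\infty$.

\textup{(a)} If \eqref{eq:new} holds, then $\Phi_{T,A}(u)\to\Phi(u)$ as $T\to\infty$, uniformly for $A\ge0$ and locally uniformly for $u\in\mathbb R$.

\textup{(b)} If \eqref{eq:new} fails, then for every $B\ge1$ there is a $u_0$ with the following property. For each $u\ge u_0$ with $\Phi(u)\ne0$ there are arbitrarily large $T$ such that
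\[
\sup_{A\ge0}|\Phi_{T,A}(u)|>(\log T)^B .
\]
\end{thm}

With $A=T$, part (a) enlarges Wahl's range for $\log x$ by the factor $\log\log\log T$. Part (b) is the main new point. It does not locate the exceptional intervals, and we do not decide whether $\Phi_{T,T}\to\Phi$ for all $x=T^{o(1)}$. It does show that any further extension has to use the position of the interval.

We turn to complex arguments. For a weight $g:[0,1]\to[0,1]$ let
\[
P_{g,x}(t)=\sum_{p\le x}\frac{\sin(t\log p)}{\sqrt p}\,g\Big(\frac{\log p}{\log x}\Big),\qquad
M_{g,x}(z)=\prod_{p\le x}J_0\Big(\frac z{\sqrt p}\,g\Big(\frac{\log p}{\log x}\Big)\Big).
\]
Assuming the Riemann hypothesis (RH) and \eqref{eq:old}, Wahl \cite[Theorem 1.2]{W} proved mod-Gaussian convergence in the whole plane for the weight $f(u)=(\pi u/2)\cot(\pi u/2)$. In Section~\ref{sec:complex} we prove a formula which holds for all large $N$ and also covers the unweighted sum.

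\begin{thm}\label{thmb}
Assume RH. Let either $g=f$ and $\Omega=\mathbb C$, or $g=1$ and $\Omega=\{z:|\Im z|<\pi\}$. For each compact subset of $\Omega$ there is a $\delta>0$ such that
\[
\frac1T\int_T^{2T}e^{izP_{g,x}(t)}\,dt=M_{g,x}(z)+O\Big((\log x)^{(\Im z)^2/4}\big(N^{-\delta N}+T^{-1/4}\big)\Big),
\]
uniformly for $z$ in this subset, $N$ sufficiently large, and $x=T^{1/N}\ge2$.
\end{thm}

Let $\gamma_g$ be the constant with $\prod_{p\le x}(1-g(\log p/\log x)^2/p)\sim e^{-\gamma_g}/\log x$, so that $\gamma_1=\gamma$.

\begin{corollary}\label{cor}
Assume RH. Let $g$ and $\Omega$ be as in Theorem~\ref{thmb} and let $x=T^{1/N}\to\infty$. If $N\to\infty$, however slowly, then
\[
e^{z^2(\log\log x+\gamma_g)/4}\,\frac1T\int_T^{2T}e^{izP_{g,x}(t)}\,dt\to\Phi(z)
\]
locally uniformly for purely imaginary $z\in\Omega$. If \eqref{eq:new} holds, the convergence is locally uniform on all of $\Omega$.
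\end{corollary}

Moment generating functions of such sums, restricted to sets on which the sums are not too large, were computed by Radziwi\l\l\ \cite{R} and by Inoue and Li \cite{IL}. Hagen and Heap \cite{HH} work on such sets with $x=T^{o(1)}$. On the full interval and with a sharp cutoff, the analogous moments for the real part were obtained by Gonek, Hughes, and Keating \cite{GHK} and by Heap \cite{He}, for $x$ up to a fixed power of $\log T$.

In the proofs of Theorem~\ref{thma}(a) and Theorem~\ref{thmb} we split the primes into blocks, following Harper \cite{H}. The stopping argument in Section~\ref{sec:complex} is also his. For bounds on the exponential moments of $\Im\log\zeta(1/2+it)$ itself, see Najnudel \cite{N} and Hughes \cite{Hu}. The latter paper invokes a proof of RH attributed to Alp\"oge. We have not examined that work and keep RH as a hypothesis. Theorem~\ref{thma}(b) was suggested by the additional terms in the Fisher--Hartwig formula found by Basor and Tracy \cite{BT}, but its proof uses no random matrix theory.

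\begin{notation}
For a finitely supported complex sequence $a=(a_p)$ we write
\[
\Sigma_a(t)=\Im\sum_pa_pp^{-1/2+it},\qquad \sigma(a)=\sum_p\frac{|a_p|^2}p .
\]
We put $E_k(w)=\sum_{0\le n<k}w^n/n!$. The $X_p$ are independent random variables, uniform on the unit circle, and $X_n$ is their completely multiplicative extension.
\end{notation}

\section{Mean values of polynomials in the primes}

By a \emph{polynomial of length $Z$} we mean a formal expression
\[
Q=\sum_{mn\le Z}c(m,n)X_m\overline X_n .
\]
We regard it as a random variable, and also as a function $Q(t)$ by substituting $X_p=p^{it}$. In particular this applies to $\Sigma_a$. Lengths multiply under products.

We write $Q\preceq\widetilde Q$ if each $|c(m,n)|$ is at most the corresponding coefficient of the absolutely convergent series $\widetilde Q$. This relation is preserved by products, and it implies $\E|Q|^2\le\E|\widetilde Q|^2$. Note that $\Im(a_pX_p)\preceq|a_p|\Re X_p$.

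\begin{proposition}\label{prop:mv}
Let $I$ be an interval of length $T\ge2$ and let $Q$ be a polynomial of length $Z$.

\textup{(a)} If $Z\le T$, then $\frac1T\int_I|Q(t)|^2dt\ll\E|Q|^2$.

\textup{(b)} If $Z\le T^{2-2\eta}$ with $\eta>0$, and $Q\preceq\exp(c\sum_{p\le x}\Re X_p/\sqrt p)$ for some $x$, then $\frac1T\int_IQ(t)\,dt=\E[Q]+O_{c,\eta}(T^{-\eta/2})$.
\end{proposition}

\begin{proof}
If $m/n\ne m'/n'$ and $mn,m'n'\le Z$, then one of the distinct integers $mn'$ and $m'n$ is at most $Z$. So distinct frequencies of $Q(t)$ differ by at least $\log(1+1/Z)\ge1/(2Z)$. Now (a) follows from the theorem of Montgomery and Vaughan \cite[Corollary 2]{MV}: if the $\lambda_r$ are $\delta$-separated, then $\int_I|\sum c_re^{i\lambda_rt}|^2dt=(T+O(1/\delta))\sum|c_r|^2$.

In (b), let $\omega(n)$ be the number of distinct prime factors of $n$. Then $\sqrt{mn}\,|c(m,n)|\le e^{c(\omega(m)+\omega(n))/2}\ll T^{\eta/4}$. The terms with $m=n$ give $\E[Q]$. The others contribute
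\[
\ll T^{\eta/4-1}\sum_{\substack{mn\le Z\\ m>n}}\frac1{\sqrt{mn}\log(m/n)}\ll T^{\eta/4-1}\sqrt Z\log 2Z .
\]
Here we used that the summand is $\ll(mn)^{-1/2}$ for $m>2n$ and $\ll1/(m-n)$ otherwise.
\end{proof}

The multinomial theorem gives the standard bounds
\begin{equation}\label{eq:mom}
\E\Big|\sum_p\frac{a_pX_p}{\sqrt p}\Big|^{2k}\le k!\,\sigma(a)^k,\qquad
\frac{\E[\Sigma_a^{2k}]}{(2k)!}\le\frac{(\sigma(a)/4)^k}{k!}.
\end{equation}
The odd moments of $\Sigma_a$ vanish. Hence
\begin{equation}\label{eq:subg}
\E[e^{h\Sigma_a}]\le e^{h^2\sigma(a)/4}\qquad(h\in\mathbb R).
\end{equation}

\section{Bessel functions and random phases}

We need the expansion
\begin{equation}\label{eq:bessel}
e^{is\sin\theta}=\sum_{k\in\mathbb Z}J_k(s)e^{ik\theta},\qquad J_{-k}=(-1)^kJ_k .
\end{equation}
It shows that $\E[e^{iz\Sigma_a}]=\prod_pJ_0(z|a_p|/\sqrt p)$. For $g=1$ and $g=f$ it is proved in \cite[Sections 3 and 5]{W} that
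\begin{equation}\label{eq:model}
e^{z^2(\log\log x+\gamma_g)/4}M_{g,x}(z)\to\Phi(z)\qquad(x\to\infty),
\end{equation}
locally uniformly on $\mathbb C$. For $0<s\le1$ and $k\ge0$, the alternating power series of $J_k$ gives
\begin{equation}\label{eq:Jk}
\frac34\le\frac{k!\,J_k(s)}{(s/2)^k}\le1,\qquad J_0(s)\le e^{-s^2/4}.
\end{equation}
Moreover $J_0$ decreases on $[0,1]$.

The next result lets us change the coefficients of a sum over primes by averaging over its phases, in the manner of a Riesz product.

\begin{proposition}\label{prop:riesz}
Let $0<s'\le1$, $0\le s\le s'/4$, and $\alpha\in\mathbb R$. There is a probability measure $\mu$ on $[0,2\pi]$ such that, for all real $\tau$,
\[
\int e^{is'\sin(\tau+\theta)}\,d\mu(\theta)=\frac{J_0(s')}{J_0(s)}\,e^{is\sin(\tau+\alpha)}.
\]
For $s=0$ this holds for every real $s'$.
\end{proposition}

\begin{proof}
For $s=0$ take the uniform measure. Otherwise put
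\[
d\mu=\Big(1+2\sum_{k\ge1}\frac{J_k(s)J_0(s')}{J_k(s')J_0(s)}\cos k(\theta-\alpha)\Big)\frac{d\theta}{2\pi}.
\]
By \eqref{eq:Jk} the $k$th quotient lies in $[0,\frac43\cdot4^{-k}]$, so the expression in brackets is at least $1/9$. The identity follows from \eqref{eq:bessel} by comparing Fourier coefficients in $\tau$.
\end{proof}

\section{Mod-convergence on the real line}

\begin{proposition}\label{prop:real}
Let $c\ge1$, $0<\epsilon<1$, $N\ge1$, and $x=T^{1/N}\ge2$. Let $a$ be supported on $p\le x$, with $|a_p|\le c$. Then for every interval $I$ of length $T$,
\[
\frac1T\int_Ie^{i\Sigma_a(t)}\,dt=\prod_{p\le x}J_0\Big(\frac{|a_p|}{\sqrt p}\Big)+O_{c,\epsilon}\big(N^{-(1-\epsilon)N}+T^{-\epsilon/8}\big).
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thma}\textup{(a)}]
Take $a_p=u$ and $\epsilon=1/2$. Under \eqref{eq:new} the error term is smaller than every fixed power of $1/\log T$. Multiply by $e^{u^2(\log\log x+\gamma)/4}\ll(\log T)^{c^2/4}$ and apply \eqref{eq:model}.
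\end{proof}

If one only assumes $N\log N\ge\kappa\log\log T$ for a fixed $\kappa>0$, the same argument with small $\epsilon$ gives convergence for $|u|<2\sqrt\kappa$.

\begin{proof}[Proof of Proposition~\ref{prop:real}]
We may assume that $N$ is large. For $j\ge0$ put $x_j=x^{(\epsilon/8)^j}$ and $k_j=2^j\lfloor(1-\epsilon/2)N\rfloor$. Let $Y_j$ be the part of $\Sigma_a$ with $x_{j+1}<p\le x_j$. Only finitely many of these blocks contain a prime, and $\sum1/p\ll_\epsilon1$ on each of them. Define
\[
Q=\prod_jE_{2k_j}(iY_j),\qquad R=\prod_j\Big(1+\frac{Y_j^{2k_j}}{(2k_j)!}\Big)-1 .
\]
For real $y$ we have $|e^{iy}-E_{2k}(iy)|\le y^{2k}/(2k)!$. Therefore $|e^{i\Sigma_a}-Q|\le R$, both for the functions of $t$ and for the random variables.

Both $Q$ and $R$ are $\preceq\exp(c\sum_{p\le x}\Re X_p/\sqrt p)$, and they have length
\[
\prod_jx_j^{2k_j}\le T^{2(1-\epsilon/2)/(1-\epsilon/4)}\le T^{2-\epsilon/2}.
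\]
Applying Proposition~\ref{prop:mv}(b) to each of them, we get
\[
\Big|\frac1T\int_Ie^{i\Sigma_a(t)}\,dt-\E[e^{i\Sigma_a}]\Big|\le2\E[R]+O(T^{-\epsilon/8}).
\]
By independence and \eqref{eq:mom}, there is a $C=C(c,\epsilon)$ such that
\[
\E[R]\le\exp\Big(\sum_j\frac{C^{k_j}}{k_j!}\Big)-1\ll\frac{C^{k_0}}{k_0!}\ll N^{-(1-\epsilon)N}.\qedhere
\]
\end{proof}

\section{Failure of mod-convergence for longer sums}

In this section $L=\log T$.

\begin{proposition}\label{prop:fail}
Let $K,B\ge1$. There is a $u_0=u_0(K,B)$ with the following property. If $u\ge u_0$, $\Phi(u)\ne0$, and $T$ is sufficiently large in terms of $u$, $K$, and $B$, then $\sup_{A\ge0}|\Phi_{T,A}(u)|>L^B$ for all $x=T^{1/N}$ with $0<N\le K\log L/\log\log L$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thma}\textup{(b)}]
If \eqref{eq:new} fails, then $N\log N\le K_0\log L$ for some $K_0\ge1$ and a sequence $T\to\infty$. For large $T$ in this sequence $N\le2K_0\log L/\log\log L$, so Proposition~\ref{prop:fail} applies.
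\end{proof}

The proof of Proposition~\ref{prop:fail} uses an integrable kernel $\K$, essentially the gamma factor in the functional equation of $\zeta$. It correlates positively with $m^{it}$ for every positive integer $m$. We show that a bound for $\Phi_{T,A}(u)$ would make its correlation with a certain product of prime sums too small.

\begin{proof}[Proof of Proposition~\ref{prop:fail}]
Let $R=2e^{4B+250K}$ and $u_0=8U_0(R)$, with $U_0(R)\ge R$ as in Lemma~\ref{lem:hardy}. Fix $u\ge u_0$ with $\Phi(u)\neq0$ and put $U=u/8$. Suppose, for a contradiction, that
\begin{equation}\label{eq:hyp}
|\Phi_{T,A}(u)|\le L^B\qquad\text{for all }A\ge0 .
\end{equation}
Implied constants may depend on $u$, $K$, and $B$, and $T$ is large. Set
\[
\ell=2\Big\lceil\frac{2K\log L}{\log\log L}\Big\rceil,\quad M=T^4,\quad y_0=e^{L^{1/4}},\quad y_1=e^{L^{1/2}},\quad y_2=M^{1/\ell}.
\]
Then $\ell^\ell=L^{4K+o(1)}$, $y_2\le\min(x,\sqrt T)$, and $y_1<y_2^{1/10}$.

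\medskip
\emph{Step 1: general coefficients.} The numbers $\log p$ are linearly independent over $\mathbb Q$. By Kronecker's theorem, \eqref{eq:hyp}, and \eqref{eq:model}, we therefore have
\[
\frac1T\int_I\prod_{p\le x}e^{iu\sin(t\log p+\theta_p)/\sqrt p}\,dt\ll L^B\prod_{p\le x}\Big|J_0\Big(\frac u{\sqrt p}\Big)\Big|
\]
for all real $\theta_p$ and all intervals $I$ of length $T$. This is where $\Phi(u)\ne0$ is used.

Let $a$ be supported on $y_0<p\le y_2$, with $|a_p|\le u/4$. Integrate each $\theta_p$ against the measure of Proposition~\ref{prop:riesz} with $s'=u/\sqrt p$ and $se^{i\alpha}=a_p/\sqrt p$. The nonzero factors $J_0(u/\sqrt p)$ cancel, and \eqref{eq:Jk} gives
\begin{equation}\label{eq:s1}
\frac1T\int_Ie^{i\Sigma_a(t)}\,dt\ll L^Be^{-\sigma(a)/4}.
\end{equation}

\medskip
\emph{Step 2: linear phases.} Suppose now that $|a_p|\le U$, with the same support. We claim that, uniformly for $\xi\in\mathbb R$,
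\begin{equation}\label{eq:s2}
\frac1T\int_Ie^{i\Sigma_a(t)+i\xi t}\,dt\ll L^Be^{-\sigma(a)/4}.
\end{equation}
We use van der Corput's differencing. Let $H=\sqrt T$. Replacing $t$ by $t+h$ and averaging over $0\le h\le H$ changes the left side by $O(H/T)$. This is admissible because $e^{\sigma(a)}\le L^{O(1)}$. By the Cauchy--Schwarz inequality, the squared modulus of the average is at most
\[
\frac1{H^2}\int_0^H\!\!\int_0^H\Big|\frac1T\int_Ie^{i\Sigma_a(t+h)-i\Sigma_a(t+h')}\,dt\Big|\,dh\,dh' .
\]
The exponent is $i\Sigma_{a'}(t)$ with $a'_p=a_p(p^{ih}-p^{ih'})$. We have $|a'_p|\le u/4$ and
\[
\sigma(a')=2\sigma(a)-2\rho(h-h'),\qquad\rho(h)=\sum_p\frac{|a_p|^2\cos(h\log p)}p .
\]
By \eqref{eq:s1}, the double integral is $\ll L^Be^{-\sigma(a)/2}H^{-1}\int_0^He^{\rho(h)/2}dh$. Proposition~\ref{prop:mv}(a) gives $H^{-1}\int_0^H\rho(h)^2dh\ll1/y_0$. So $\rho\le1$ on $[0,H]$ outside a set of measure $O(H/y_0)$, while $e^{\rho}\le L^{O(1)}$ everywhere. Hence $H^{-1}\int_0^He^{\rho(h)/2}dh\ll1$, and \eqref{eq:s2} follows.

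\medskip
\emph{Step 3: the kernel.} Put $w=1/M-2\pi i$ and
\[
\K(t)=\frac1{2\pi M}\,\Gamma(1/2-it)\,w^{-1/2+it}.
\]
Since $\Re w>0$, Mellin inversion gives
\begin{equation}\label{eq:mellin}
\int_{\mathbb R}\K(t)\,m^{-1/2+it}\,dt=\frac{e^{-mw}}M=\frac{e^{-m/M}}M\qquad(m=1,2,\dots).
\end{equation}
Write $\arg w=-\pi/2+\beta$, so that $\beta\asymp1/M$. From $|\Gamma(1/2-it)|^2=\pi/\cosh\pi t$ we get $\K(t)\ll M^{-1}e^{-\beta t}$ for $t\ge0$, and $\K(t)\ll M^{-1}e^{-|t|}$ for $t\le0$. Cutting $\mathbb R$ into intervals of length $M$ and using Proposition~\ref{prop:mv}(a), we find that
\begin{equation}\label{eq:Kmv}
\int_{\mathbb R}|\K|\,|Q|^2\,dt\ll\E|Q|^2\qquad\text{for every polynomial $Q$ of length $M$.}
\end{equation}

The range $t\le T^3$ contributes $O(1/T)$ to $\int|\K|$. For $t\ge T^3$, Stirling's formula gives $\K'/\K(t)=-i\log(t/|w|)+O(1/t+1/M)$. So on each interval $[t_0,t_0+T]$ with $t_0\ge T^3$,
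\[
\K(t)=\K(t_0)\,e^{-i(t-t_0)\log(t_0/|w|)}\,(1+O(1/T)).
\]
Summing \eqref{eq:s2} over such intervals, we obtain for $a$ as in Step 2
\begin{equation}\label{eq:s3}
\int_{\mathbb R}\K\,e^{i\Sigma_a}\,dt\ll L^Be^{-\sigma(a)/4}.
\end{equation}

\medskip
\emph{Step 4: the small primes.} Define
\[
D_1(t)=\sum_{y_0<p\le y_1}p^{-1/2+it},\qquad D_2(t)=\sum_{y_2^{1/10}<p\le y_2}p^{-1/2+it}.
\]
Let $\sigma=\sum_{y_0<p\le y_1}1/p=\frac14\log L+o(1)$ and $d=\lfloor\sigma\rfloor$. For real $b$ and $\varphi$ put
\[
G(t)=e^{ib\Im(e^{i\varphi}D_2(t))},\qquad\Theta(b,\varphi)=\sigma^{-d}\int_{\mathbb R}\K\,G\,D_1^d\,dt .
\]
We claim that
\begin{equation}\label{eq:s4}
\Theta(b,\varphi)\ll\ell^{-15\ell}\qquad(|b|\le1).
\end{equation}

Let $\mathcal G=\{t:|D_1(t)|\le\sigma^2\}$. By \eqref{eq:Kmv} and \eqref{eq:mom}, with $n=\lceil\sigma^2\rceil$, and then by the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:tail}
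\int_{\mathbb R\setminus\mathcal G}|\K|\,dt\ll n!\,\sigma^{-3n}\le e^{-\sigma^2},\qquad
\int_{\mathbb R\setminus\mathcal G}|\K|\,|D_1|^d\,dt\ll e^{-\sigma^2/2}\sigma^d .
\end{equation}
For real $\psi$ let $Y=\Im(e^{i\psi}D_1)$, and consider the entire function
\[
F(v)=e^{v^2\sigma/4}\int_{\mathcal G}\K\,G\,e^{ivY}\,dt .
\]
By \eqref{eq:s3} and \eqref{eq:tail}, $F(v)\ll L^B$ for $-U\le v\le U$. For real $|h|\le U$ we have $|hY|\le U\sigma^2$ on $\mathcal G$, and so
\[
e^{hY}\le2\cosh hY\le1+2\sum_{0\le n\le\sigma^3}\frac{(hY)^{2n}}{(2n)!}
\]
there. The polynomials $Y^n$ in this sum have length $y_1^n\le M$. Thus \eqref{eq:Kmv} and \eqref{eq:mom} give $\int_{\mathcal G}|\K|e^{hY}dt\ll e^{h^2\sigma/4}$. Taking $h=-\Im v$, we get $F(v)\ll e^{\sigma(\Re v)^2/4}$ for complex $|v|\le U$. Lemma~\ref{lem:hardy}, applied to $F$ divided by a constant multiple of $L^B$, now shows that
\[
F(v)\ll L^Be^\sigma\qquad(|v|\le R),
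\]
uniformly in $\psi$, $b$, and $\varphi$.

Since $iY=(e^{i\psi}D_1-e^{-i\psi}\overline{D_1})/2$, the coefficient of $v^de^{id\psi}$ in $e^{v^2\sigma/4+ivY}$ is $(D_1/2)^d/d!$. Cauchy's estimate on $|v|=R$ and integration over $\psi$ therefore give
\[
\sigma^{-d}\int_{\mathcal G}\K\,G\,D_1^d\,dt\ll L^Be^\sigma\,\frac{d!}{\sigma^d}\Big(\frac2R\Big)^d\ll L^B\Big(\frac{2e}R\Big)^d\ll L^{-62K}.
\]
Together with \eqref{eq:tail} and $\ell^{15\ell}=L^{60K+o(1)}$, this proves \eqref{eq:s4}.

\medskip
\emph{Step 5: the large primes.} Let $k=\ell+1$ and $n=3\ell/2$. The polynomial $D_2^\ell$ has length $M$, and $\sum1/p\le3$ over the primes of $D_2$. By H\"older's inequality, \eqref{eq:Kmv}, and \eqref{eq:mom},
\[
\int_{\mathbb R}|\K|\,|D_1|^d|D_2|^n\,dt\ll\big((2d)!\,\sigma^{2d}\big)^{1/4}\big(\ell!\,3^\ell\big)^{3/4}\ll\sigma^d\,n! .
\]
So $\Theta(b,\varphi)$ differs by $O(|b|^n)$ from its Taylor polynomial in $b$ of degree $n-1$. By \eqref{eq:s4}, this polynomial is $O(\ell^{-15\ell})$ for real $|b|\le\ell^{-10}$.

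By Bernstein's inequality, a polynomial of degree at most $n$ that is bounded by $1$ on $[-1,1]$ is bounded by $(1+\sqrt2)^n$ on the unit circle. Hence the coefficient of $b^k$ is $O(3^n\ell^{10k-15\ell})$. Extracting the coefficient of $e^{ik\varphi}$ as in Step 4, we obtain
\begin{equation}\label{eq:s5}
\sigma^{-d}\int_{\mathbb R}\K\,D_1^dD_2^k\,dt\ll2^kk!\,3^n\ell^{10k-15\ell}=\ell^{-4\ell+o(\ell)} .
\end{equation}

\medskip
\emph{Step 6: the contradiction.} By \eqref{eq:mellin}, the integral in \eqref{eq:s5} equals
\[
\frac1M\sum\exp\Big(-\frac{q_1\cdots q_d\,p_1\cdots p_{\ell+1}}M\Big),
\]
where the $q_j$ run over the primes of $D_1$ and the $p_j$ over those of $D_2$. All terms are positive. Restrict $p_1,\dots,p_\ell$ to the interval $(y_2^{1-2/(3\ell)},y_2^{1-1/(3\ell)}]$, on which $\sum1/p\ge1/(4\ell)$ by Mertens' theorem. Put $m'=q_1\cdots q_d\,p_1\cdots p_\ell$. Since $y_1^d\le y_2^{1/6}$, we have $y_2^{1/6}\le M/m'\le y_2^{2/3}$. So there are $\gg M/(m'L)$ admissible primes $p_{\ell+1}\le M/m'$. The left side of \eqref{eq:s5} is therefore
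\[
\gg\frac{(4\ell)^{-\ell}}L\ge\ell^{-2\ell}.
\]
This contradicts \eqref{eq:s5} for large $T$.
\end{proof}

\section{Mod-convergence for complex arguments}\label{sec:complex}

In this section we assume RH. We let $\gamma$ run over the ordinates of the nontrivial zeros, and we write $\pi S(t)=\Im\log\zeta(1/2+it)$ and
\[
P^*_{g,y}(t)=\sum_{2\le n\le y}\frac{\Lambda(n)}{\log n}\,\frac{\sin(t\log n)}{\sqrt n}\,g\Big(\frac{\log n}{\log y}\Big).
\]
We use two known estimates with absolute constants. They hold for $16\le y\le T$ and for $\tau\in[T/2,3T]$ not an ordinate. With $g_0(u)=e^{-2u}\min(1,2(1-u))$, Selberg \cite[Theorem 1]{S} (see also \cite[Theorem 14.21]{T}) proved
\begin{equation}\label{eq:selberg}
\pi S(\tau)+P^*_{g_0,y}(\tau)\ll\frac1{\log y}\Big|\sum_{n\le y}\frac{\Lambda(n)}{n^{1/2+i\tau}}\,g_0\Big(\frac{\log n}{\log y}\Big)\Big|+\frac{\log T}{\log y}.
\end{equation}
Goldston's explicit formula \cite[Lemma 1]{G} gives
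\begin{equation}\label{eq:goldston}
\pi S(\tau)+P^*_{f,y}(\tau)\ll1+\sum_\gamma\frac1{1+((\gamma-\tau)\log y)^2}.
\end{equation}

Fix a compact subset of $\Omega$. For $z$ in it write $w=iz$ and $h=\Re w$, and choose $c\ge1$ with $|w|\le c$. If $g=1$, fix $0<\epsilon<1/4$ so small that
\begin{equation}\label{eq:eps}
(1+\epsilon)^2|h|/\pi\le1-2\epsilon
\end{equation}
on the compact set. If $g=f$, take $\epsilon=1/5$. Implied constants may depend on $c$ and $\epsilon$. We assume that $N$ is large in terms of these, and then so is $T\ge2^N$.

Put $q=1+\epsilon$, $N_j=q^jN$, and $x_j=T^{1/N_j}$ for $j\ge0$. Let $Y_j$ be the part of $P=P_{g,x}$ with $x_{j+1}<p\le x_j$. Let $J\ge0$ be the least index with $x_J\le\log T$. For $j\ge J$ we have trivially $|Y_j|\le2\sqrt{\log T}\le N_j^{3/4}$.

We also need to measure the effect of the sharp cutoff when $g=1$. For integers $1\le l\le l_*=\lceil\frac12\log x\rceil$ put
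\[
g_l(u)=\min(1,e^l(1-u)),\qquad R_l=P_{1,x}-P_{g_l,x}.
\]
Then $R_l=\Sigma_a$ with $0\le a_p\le1$ supported on $\mathcal I_l=(x^{1-e^{-l}},x]$. Mertens' theorem for $e^l\le\log x$, and the Brun--Titchmarsh inequality otherwise, give
\begin{equation}\label{eq:short}
\sum_{p\in\mathcal I_l}\frac1p\ll e^{-l}.
\end{equation}
In particular $R_{l_*}\ll1$. So there is a least $l\ge1$ with $|R_l(t)|\le N$, and we call it $l(t)$. If $g=f$ we set $l(t)=1$.

\begin{proposition}\label{prop:point}
Assume RH and $J\ge1$. For each $0\le\nu<J$ there is a set $\mathcal Z_\nu$ of $O(1)$ sums $\Sigma_b$, one of which is $Y_\nu$, with $b$ supported on $p\le x_\nu$ and $b_p\ll\log p/\log x_\nu$, such that the following holds for almost all $t\in[T,2T]$. If $1\le j\le J$ and
\begin{equation}\label{eq:good}
|Z(t)|\le N_\nu^{3/4}\qquad\text{for all }Z\in\mathcal Z_\nu\text{ and }j\le\nu<J,
\end{equation}
then
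\[
\Big|P(t)-\sum_{\nu\ge j}Y_\nu(t)\Big|\le\frac{q^2}\pi N(l(t)-1)+O(N_j).
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thmb}]
Let $\eta=\frac\epsilon2(1-q^{-1/8})$ and $k_\nu=\lfloor\eta Nq^{7\nu/8}\rfloor$. Then $\sum_\nu k_\nu/N_\nu\le\epsilon/2$, the $k_\nu$ increase strictly, and $N_\nu^{3/4}/k_\nu\ll N^{-1/4}$. From $|e^y-E_k(y)|\le e^{|y|}(e|y|/k)^k$ we get
\begin{equation}\label{eq:trunc}
E_{k_\nu}(y)=e^y\big(1+O(N^{-k_\nu/5})\big)\qquad(y\in\mathbb C,\ |y|\le cN_\nu^{3/4}).
\end{equation}
Also $\sum_\nu N^{-k_\nu/5}\ll N^{-\delta N}$ with $\delta=\eta/6$. Define
\[
Q=\prod_{\nu\ge0}E_{k_\nu}(wY_\nu),\quad V_j=\prod_{\nu<j}E_{k_\nu}(wY_\nu),\quad W_j=\prod_{\nu\ge j}E_{k_\nu}(hY_\nu/2).
\]
The polynomials $Q$, $W_j$, and $V_jW_j$ have length $T^{\epsilon/2}$.

We first compute the mean of $Q$. Each block has $\sigma_\nu=\sum_{x_{\nu+1}<p\le x_\nu}1/p\ll1$. So \eqref{eq:mom} and \eqref{eq:subg} give
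\[
\E[E_{k_\nu}(wY_\nu)]=\E[e^{wY_\nu}]+O(N^{-k_\nu/5}),\qquad|\E[e^{wY_\nu}]|\le e^{h^2\sigma_\nu/4}.
\]
By independence and Proposition~\ref{prop:mv}(b),
\[
\frac1T\int_T^{2T}Q\,dt=M_{g,x}(z)+O\big((\log x)^{h^2/4}N^{-\delta N}+T^{-1/4}\big).
\]
It remains to show that
\begin{equation}\label{eq:goal}
\frac1T\int_T^{2T}|e^{wP}-Q|\,dt\ll(\log x)^{h^2/4}N^{-\delta N}.
\end{equation}

Let $j(t)$ be the least $j\in\{0,\dots,J\}$ for which \eqref{eq:good} holds. Where $j(t)=0$, \eqref{eq:trunc} gives $e^{wP}-Q\ll N^{-\delta N}W_0^2$. We have $W_0\preceq\exp(\frac{|h|}2\sum_{p\le x}\Re X_p/\sqrt p)$. So by Proposition~\ref{prop:mv}(a) and \eqref{eq:subg}, the mean of $W_0^2$ is $\ll(\log x)^{h^2/4}$. This part of the integral is therefore acceptable.

Now let $1\le j\le J$ and $1\le l\le l_*$, and let $\mathcal T_{j,l}$ be the set where $j(t)=j$ and $l(t)=l$. By Proposition~\ref{prop:point}, \eqref{eq:eps}, and \eqref{eq:trunc}, we have almost everywhere on this set
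\begin{equation}\label{eq:onbad}
|e^{wP}|+|Q|\le e^{(1-2\epsilon)N(l-1)+O(N_j)}\,(1+|V_j|^2)\,W_j^2 .
\end{equation}
Put $m=\lfloor\epsilon N_{j-1}/2\rfloor$. If $l\ge2$, put $m'=\lfloor(1-\epsilon)N\rfloor$. If $l=1$, put $m'=0$ and omit all factors and terms below that involve $m'$ or $\lambda'$. By the minimality of $j(t)$ and $l(t)$,
\begin{equation}\label{eq:markov}
1\le\sum_{Z\in\mathcal Z_{j-1}}\Big(\frac Z{N_{j-1}^{3/4}}\Big)^{2m}\Big(\frac{R_{l-1}}N\Big)^{2m'}\qquad\text{on }\mathcal T_{j,l}.
\end{equation}

Let $Z=\Sigma_b\in\mathcal Z_{j-1}$ and $V\in\{1,V_j\}$. The polynomial $\Pi=VW_jZ^mR_{l-1}^{m'}$ has length $T$. With $\lambda=\sqrt m$ and $\lambda'=\sqrt{m'e^{l-1}}$, it satisfies
\[
\Pi\preceq\frac{m!}{\lambda^m}\,\frac{m'!}{(\lambda')^{m'}}\exp\Big(\sum_{p\le x}\Big(\frac{|h|}2+\beta_p\Big)\frac{\Re X_p}{\sqrt p}\Big),
\]
where $\beta_p=c\mathbf 1_{p>x_j}+\lambda|b_p|+\lambda'\mathbf 1_{p\in\mathcal I_{l-1}}$. By Mertens' estimates and \eqref{eq:short},
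\[
\sum_{p\le x}\frac{\beta_p+\beta_p^2}p\ll j+m+m'\ll N_j .
\]
Hence Proposition~\ref{prop:mv}(a) and \eqref{eq:subg} give
\[
\frac1T\int_T^{2T}|\Pi|^2\,dt\le(\log x)^{h^2/4}\,e^{O(N_j)}\,m^m\,(m'e^{1-l})^{m'} .
\]
We combine this with \eqref{eq:onbad} and \eqref{eq:markov}. Since $m'\ge(1-2\epsilon)N+1$ for $l\ge2$, we obtain
\begin{align*}
\frac1T\int_{\mathcal T_{j,l}}(|e^{wP}|+|Q|)\,dt&\le(\log x)^{h^2/4}\,e^{O(N_j)}\,N_{j-1}^{-m/2}\,e^{1-l}\\
&\le(\log x)^{h^2/4}\,N^{-\epsilon N_{j-1}/5}\,e^{1-l}.
\end{align*}
Summing over $j$ and $l$ proves \eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:point}]
Let $r_\nu=C_0/\log x_\nu$, where $C_0$ is a large constant depending on $\epsilon$. We discard the finitely many $t$ for which $t$ or some $t\pm r_\nu$, $\nu\le J$, is an ordinate. For $0\le\nu\le J$ let $\mathcal Z_\nu$ consist of
\[
Y_\nu(t),\qquad P_{g_0,x_\nu}(t)-\sum_{\nu'\ge\nu}Y_{\nu'}(t),\qquad P_{g_0,x_\nu}(t+r_\nu)-P_{g_0,x_\nu}(t-r_\nu),
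\]
and of the real and imaginary parts of
\[
\frac1{\log x_\nu}\sum_{p\le x_\nu}\frac{\log p}{p^{1/2+i\tau}}\,g_0\Big(\frac{\log p}{\log x_\nu}\Big)\qquad(\tau=t,\ t\pm r_\nu).
\]
All our weights are $1+O(u)$, so the coefficients have the required size. The members of $\mathcal Z_J$ are $O(\sqrt{\log T})$, so \eqref{eq:good} holds automatically for $\nu=J$ as well.

We first count the zeros near $t$. Let $n(r)$ be the number of $\gamma$ with $|\gamma-t|<r$. If $r\le T/2$ and $t\pm r$ are not ordinates, the Riemann--von Mangoldt formula gives
\[
n(r)\le\frac r\pi\log T+S(t+r)-S(t-r)+O(1).
\]
For $j\le\nu\le J$, \eqref{eq:selberg} with $y=x_\nu$ and \eqref{eq:good} give $|S(t+r_\nu)-S(t-r_\nu)|\le C_1N_\nu$. The higher prime powers contribute only $O(C_0)$ here, so $C_1$ is absolute once $N$ is large. Estimating \eqref{eq:selberg} trivially with $y=x_J$, we also have $|S(\tau)|\le C_1N_J$ throughout $[T/2,3T]$.

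Now $r_\nu\log T=C_0N_\nu$. So if $C_0$ is large enough, then $n(r)\le qr\log T/\pi$ for $r=r_j,\dots,r_J$ and for all $r_J\le r\le T/2$. Since $r_{\nu+1}=qr_\nu$, monotonicity gives
\[
n(r)\le\frac{q^2\log T}\pi\,r+O(N_j)\qquad(0<r\le T/2).
\]
Let $\kappa:[0,\infty)\to[0,2]$ be continuous and nonincreasing, with $\kappa(v)\ll\sqrt x/v^2$. Partial summation yields
\begin{equation}\label{eq:zeros}
\sum_\gamma\kappa(|\gamma-t|)\le\frac{q^2\log T}\pi\int_0^\infty\kappa(v)\,dv+O(N_j),
\end{equation}
because the zeros with $|\gamma-t|\ge T/2$ contribute only $O(\sqrt x\log T/T)$.

Write $l=l(t)$. Put $\tilde g=f$ if $g=f$, and $\tilde g=g_l$ if $g=1$. We claim that
\begin{equation}\label{eq:claim}
|\pi S(t)+P^*_{\tilde g,x}(t)|\le\frac{q^2}\pi N(l-1)+O(N_j).
\end{equation}
For $g=f$ this follows from \eqref{eq:goldston} and \eqref{eq:zeros}. For $g=1$ let $x'=x^{1-e^{-l}}$, $\Delta=\log(x/x')$, and
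\[
\Psi(s)=\frac{x^s-(x')^s}{\Delta s^2}=\frac1\Delta\int_{\log x'}^{\log x}\frac{e^{\lambda s}}s\,d\lambda .
\]
Perron's formula and a shift of the contour, as in \cite[Theorem 14.20]{T}, give
\[
\sum_{n\le x}\frac{\Lambda(n)}{n^s}\,g_l\Big(\frac{\log n}{\log x}\Big)=-\frac{\zeta'}\zeta(s)+\Psi(1-s)-\sum_\rho\Psi(\rho-s),
\]
where $\rho$ runs over all zeros, including the trivial ones. Put $s=1/2+\alpha+it$, integrate over $\alpha\ge0$, and take imaginary parts. The pole and the trivial zeros contribute $O(1)$, so
\[
\pi S(t)+P^*_{g_l,x}(t)=\sum_\gamma\chi(\gamma-t)+O(1),\qquad\chi(v)=\Im\int_0^\infty\Psi(iv-\alpha)\,d\alpha .
\]
The two expressions for $\Psi$ give $|\chi(v)|\le2/(\Delta v^2\log x')$ and $|\chi(v)|\le1/(|v|\log x')$. Moreover $|\chi(v)|\le\pi/2$, since
\[
\Big|\Im\frac{e^{\lambda(iv-\alpha)}}{iv-\alpha}\Big|\le\frac{e^{-\lambda\alpha}(1+\lambda\alpha)|v|}{\alpha^2+v^2}\le\frac{|v|}{\alpha^2+v^2}.
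\]
Let $\kappa$ be the minimum of these three bounds. Splitting the integral at $1/\log x'$ and $1/\Delta$, we find
\[
\int_0^\infty\kappa(v)\,dv\le\frac{l+4}{\log x'}=\frac{l+O(1)}{\log x}.
\]
Now \eqref{eq:claim} follows from \eqref{eq:zeros}.

Finally, \eqref{eq:selberg}, \eqref{eq:good}, and the definition of $l(t)$ show that each of
\[
\pi S(t)+P^*_{g_0,x_j}(t),\qquad P_{g_0,x_j}(t)-\sum_{\nu\ge j}Y_\nu(t),\qquad P(t)-P_{\tilde g,x}(t)
\]
is $O(N_j)$. The higher prime powers in $P^*_{\tilde g,x}-P^*_{g_0,x_j}$ contribute
\[
\ll1+\sum_{p^2\le x_j}\frac{\log p}{p\log x_j}+\sum_{x_j<p^2\le x}\frac1p\ll j\ll N_j .
\]
Combining these estimates with \eqref{eq:claim} proves the proposition.
\end{proof}

\section{Proof of Corollary~\ref{cor}}

Multiply the formula of Theorem~\ref{thmb} by $e^{z^2(\log\log x+\gamma_g)/4}$. By \eqref{eq:model} the main term tends to $\Phi(z)$. The error term becomes
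\[
O\big((\log x)^{(\Re z)^2/4}(N^{-\delta N}+T^{-1/4})\big).
\]
If $\Re z=0$, this tends to zero as soon as $N\to\infty$. Under \eqref{eq:new} it tends to zero locally uniformly on $\Omega$.\qed

\appendix
\section{A local form of Hardy's uncertainty principle}

The following lemma adapts the Phragm\'en--Lindel\"of proof of Hardy's theorem \cite{Ha} to a disc. What matters in Proposition~\ref{prop:fail} is that $U_0$ does not depend on $\sigma$.

\begin{lemma}\label{lem:hardy}
For every $R\ge2$ there is a $U_0(R)\ge R$ with the following property. Let $U\ge U_0(R)$ and $\sigma>0$. Let $F$ be entire, with $|F|\le1$ on $[-U,U]$ and $|F(v)|\le e^{\sigma(\Re v)^2}$ for $|v|\le U$. Then $|F(v)|\le e^\sigma$ for $|v|\le R$.
\end{lemma}

\begin{proof}
The functions $F(-v)$ and $\overline{F(\bar v)}$ satisfy the same hypotheses, so it suffices to treat the first quadrant. Define $0<\alpha<\pi/2$ by $\cot\alpha=R^{-2}$, and fix $\rho$ with $2<\rho<\pi/\alpha$. If $|v|\le R$ and $\alpha\le\arg v\le\pi/2$, then $(\Re v)^2\le R^2\cos^2\alpha\le1$, and the claim holds.

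On the sector $0\le\arg v\le\alpha$, $|v|\le U$, consider the harmonic function
\[
H(v)=\frac{\cot\alpha}2\,\Im(v^2)+\frac{U^{2-\rho}}{\cos(\rho\alpha/2)}\,\Re\big((e^{-i\alpha/2}v)^\rho\big).
\]
Both terms are nonnegative there. The first equals $(\Re v)^2$ on the ray $\arg v=\alpha$, and the second is at least $U^2$ on the arc $|v|=U$. So $\log|F|\le\sigma H$ on the boundary of the sector, and by the maximum principle also inside. For $|v|\le R$ we have $H(v)\le1/2+U^{2-\rho}R^\rho/\cos(\rho\alpha/2)$. This is at most $1$ when $U$ is large in terms of $R$.
\end{proof}

\end{document}
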